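\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\R^{n}}}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\providecommand{\norm}[1]{\lVert#1\rVert}
\providecommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Convexity of Fractional Wulff Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the plane, all minimizers of the anisotropic fractional isoperimetric inequality are shown to be convex, for every $s\in(0,1)$, if the unit ball satisfies an explicit curvature bound or is a regular polygon whose number of vertices is divisible by four. This includes the $\ell^p$ norms with $p=1$, $2\le p\le 4$ and $p=\infty$. In every dimension and for every norm, the associated Euler--Lagrange equation is shown to have a convex solution.
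\end{abstract}

\bigskip
Let $K\subset\rn$ be an origin-symmetric convex body and $\norm{\,\cdot\,}_K$ the norm with unit ball $K$. For $0<s<1$, Ludwig \cite{Ludwig:peri} defined the anisotropic fractional $s$-perimeter of a Borel set $E\subset\rn$ by
$$P_s(E,K)=\int_E\int_{E^c}\frac{dx\,dy}{\norm{x-y}_K^{n+s}}.$$
For bounded $E$, it satisfies the isoperimetric inequality
\begin{equation}\label{iso}
P_s(E,K)\ge\gamma_s(K)\,\abs{E}^{\frac{n-s}n},
\end{equation}
where $\abs E$ is the volume of $E$ and $\gamma_s(K)>0$ denotes the best constant. A bounded set of positive volume that gives equality is called a minimizer. By \cite{Ludwig:peri}, minimizers exist, and the multiples of their indicator functions are precisely the compactly supported extremals of the sharp anisotropic fractional Sobolev inequality
\begin{equation}\label{sob}
\int_\rn\int_\rn\frac{\abs{f(x)-f(y)}}{\norm{x-y}_K^{n+s}}\,dx\,dy\ge2\,\gamma_s(K)\Big(\int_\rn\abs{f(x)}^{\frac n{n-s}}\,dx\Big)^{\frac{n-s}n}.
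\end{equation}

For the classical anisotropic perimeter, the minimizers are the Wulff shapes, and these are convex. The fractional problem is far less understood. If $K$ is a Euclidean ball, the minimizers are balls by a theorem of Frank \& Seiringer \cite{FrankSeiringer}. Extending work of Bourgain, Brezis \& Mironescu \cite{BBM}, Ludwig \cite{Ludwig:norms,Ludwig:peri} showed that the limit $s\to1^-$ is governed by the moment body of $K$ rather than by $K$ itself, and she left the determination of the minimizers for fixed $s$ as an open problem. Kreuml \cite{Kreuml} proved that they are star bodies if $K$ is strictly convex and unconditional. Haddad \& Ludwig \cite{HaddadLudwig} solved the affine problem in which $K$ is allowed to vary. Cai \cite{Cai} derived the Euler--Lagrange equation of a minimizer under the assumption that it is convex.

Whether this assumption holds is the first question to ask about a Wulff shape. There is no explicit candidate to compare with, and even in the plane, passing to the convex hull can increase the fractional perimeter. We answer the question for two classes of planar norms and for all $s$. Sets that differ by a null set are identified.

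\begin{theorem}\label{smooth}
Let $0<s<1$. Let $K\subset\R^2$ be an origin-symmetric convex body with $C^2$ boundary, outer unit normal $\nu$ and curvature $\kappa$. If
\begin{equation}\label{curv}
\kappa(x)\,\abs{x}^2<(3+s)\,x\cdot\nu(x)\qquad\text{for all }x\in\partial K,
\end{equation}
then every minimizer of \eqref{iso} is convex.
\end{theorem}

Condition \eqref{curv} says that $\norm{\,\cdot\,}_K^{-2-s}$ has positive Laplacian away from the origin. It is far from being a smallness condition. For the $\ell^p$ ball with $p\ge2$, the maximum of $\kappa(x)\abs x^2/(x\cdot\nu(x))$ is $p-1$, so Theorem \ref{smooth} applies for $2\le p<4+s$. The $\ell^4$ ball has Banach--Mazur distance $2^{1/4}$ from the disc, while the largest possible distance is $2^{1/2}$. That extreme distance is attained by the square, which is covered by our second result.

\begin{theorem}\label{polygon}
Let $0<s<1$. If $K\subset\R^2$ is an origin-symmetric regular polygon whose number of vertices is divisible by four, then every minimizer of \eqref{iso} is convex.
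\end{theorem}

Since $P_s(AE,AK)=(\det A)^2P_s(E,K)$ for invertible linear maps $A$, both theorems extend to linear images of $K$, and in particular to all parallelograms. In all these cases, the extremals of \eqref{sob} are multiples of indicator functions of convex bodies. To our knowledge, no unit ball other than an ellipsoid was previously known to have convex minimizers for all $s$.

For a convex body $W$ with $C^1$ boundary, the anisotropic fractional mean curvature at $x\in\partial W$ is
$$H_W(x)=\operatorname{p.v.}\int_\rn\frac{\one_{W^c}(y)-\one_W(y)}{\norm{x-y}_K^{n+s}}\,dy.$$
The following complement to Cai's result needs no hypothesis on $K$ or $n$.

\begin{theorem}\label{cmc}
Let $0<s<1$ and let $K\subset\rn$ be an origin-symmetric convex body. The ratio $P_s(W,K)/\abs W^{(n-s)/n}$ attains its minimum among convex bodies $W$. Every minimizing convex body has $C^1$ boundary and satisfies
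$$H_W=\frac{n-s}n\,\frac{P_s(W,K)}{\abs W}\qquad\text{a.e.\ on }\partial W.$$
If $n=2$, it is strictly convex.
\end{theorem}

Thus the minimizers in Theorems \ref{smooth} and \ref{polygon} have neither corners nor edges, even if $K$ is a square. These results do not solve Ludwig's problem in full. We do not prove convexity for the remaining planar norms or for $n\ge3$, and we do not prove uniqueness.

The proofs of Theorems \ref{smooth} and \ref{polygon} rest on one variation. A planar set is its convex hull with some pockets removed, and we slide each pocket along the segment that closes it. Up to negligible errors, this preserves the area, and the interaction of the pockets with the exterior of the hull is a strictly concave function of the displacements. This is due to the concavity of the radial function of a convex body in its base point, which also underlies the preservation of convexity under fractional mean curvature flow proved by Chambolle, Novaga \& Ruffini \cite{CNR}. The difficulty is the interaction between different pockets, which has no sign. For Theorem \ref{smooth}, we couple the displacements so that every relative displacement is uniformly distributed on a circle. The mean value inequality then applies, as in Earnshaw's theorem from electrostatics. For Theorem \ref{polygon}, we couple them so that they do not see the corners of $K$. No regularity theory for nonlocal minimal surfaces is needed, because we argue with a regularized problem that selects a given minimizer.

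\section{Preliminaries}

We write $\Per$ for the classical perimeter (cf.\ \cite{Maggi}), $H^1$ for length, and $B_r$ for the closed disc of radius $r$ centered at the origin. For an even function $h\ge0$ on $\rn$ and a bounded Borel set $F$, set
\begin{equation}\label{cov}
P_h(F)=\int_F\int_{F^c}h(x-y)\,dx\,dy=\int_\rn h(z)\,\abs{F\setminus(F+z)}\,dz.
\end{equation}
Throughout, $k(z)=\norm z_K^{-n-s}$, so that $P_k=P_s(\cdot,K)$.

The last integrand in \eqref{cov} is even, so the integral is twice the integral over $\{z\cdot u<0\}$ for any $u\in\sn$. Applying this to $F$ and to $F\cap H$, where $H$ is a halfspace with outer normal $u$, gives
\begin{equation}\label{cut}
P_h(F)=P_h(F\cap H)+2\int_{F\setminus H}\int_{\{z:\ z\cdot u<0,\ y+z\notin F\}}h(z)\,dz\,dy.
\end{equation}
If $h$ is integrable, then $\abs{P_h(F)-P_h(G)}\le\norm h_1\abs{F\triangle G}$. Moreover, for disjoint subsets $S_i$ of a convex body $C$,
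\begin{equation}\label{expand}
P_h\Big(C\setminus\bigcup_iS_i\Big)=P_h(C)+\sum_iP_h(S_i)-2\sum_i\int_{S_i}U-\sum_{i\ne j}\int_{S_i}\int_{S_j}h(x-y)\,dy\,dx,
\end{equation}
where
\begin{equation}\label{U}
U(y)=\int_{C^c}h(x-y)\,dx.
\end{equation}

We use two known results. The first follows from \cite[Theorems 21.8 and 28.1]{Maggi} and the fact that the first variation bounds the curvature by $M$.

\begin{proposition}\label{reg}
Let $F\subset\R^2$ be bounded, and suppose that for some $M>0$,
$$\Per(F)\le\Per(G)+M\abs{F\triangle G}$$
for all bounded Borel sets $G$. Then, up to a null set, $F$ is an open set bounded by finitely many disjoint simple closed curves of class $C^{1,1}$, and $F$ is the interior of its closure.
\end{proposition}

The second is the Riesz rearrangement inequality with its equality case \cite[Theorems 3.7 and 3.9]{LiebLoss}.

\begin{proposition}\label{riesz}
Let $h>0$ be an even integrable function on $\R$ that is strictly decreasing on $(0,\infty)$. Among sets $A,A'\subset\R$ of given finite positive measures, $\int_A\int_{A'}h(t-t')\,dt\,dt'$ is maximal precisely for concentric intervals.
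\end{proposition}

For a convex body $C$, let $\rho_C(y,u)=\max\{r\ge0:y+ru\in C\}$, where $y\in C$ and $u\in\sn$. This is a concave function of $y$.

\begin{lemma}\label{pot}
Let $C\subset\R^2$ be a convex body of diameter at most $R_0$, and let $h\ge0$ be even and integrable. Suppose that $r\mapsto r\,h(ru)$ is of class $C^1$ with derivative at most $-c<0$ on $(0,R_0]$, for all $u\in S^1$. Then
$$y\mapsto U(y)-\frac{c\,\abs C}{3R_0^2}\,\abs y^2$$
is convex on $C$.
\end{lemma}

\begin{proof}
Let $c'=c/(12R_0^2)$ and $\psi_u(r)=\int_r^\infty t\,h(tu)\,dt-c'r^4$. This function is decreasing and convex on $[0,R_0]$. In polar coordinates centered at $y$,
$$U(y)=\int_{S^1}\psi_u(\rho_C(y,u))\,du+c'\int_{S^1}\rho_C(y,u)^4\,du.$$
The first term is convex in $y$. The second equals $4c'\int_C\abs{x-y}^2\,dx$, which is $4c'\abs C\,\abs y^2$ plus an affine function.
\end{proof}

\section{A Regularized Problem}\label{regular}

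Until Section \ref{last}, we have $n=2$, the body $K$ is as in Theorem \ref{smooth} or Theorem \ref{polygon}, and $N=\norm{\,\cdot\,}_K$.

For $0<\eta\le1$, we define the integrable kernel
$$k_\eta(z)=\frac1{N(z)\,(N(z)+\eta)^{1+s}}+\beta\,\eta^{-1-s}\,\frac{e^{-\abs z/\eta}}{\abs z}.$$
Note that $k_\eta(z)=\eta^{-2-s}k_1(z/\eta)$. In the case of Theorem \ref{polygon}, we take $\beta=0$.

In the case of Theorem \ref{smooth}, we choose $\beta$ as follows. On $\partial K$ we have $\abs{\nabla N}=1/(x\cdot\nu)$ and $\Delta N=\kappa\abs x^2/(x\cdot\nu)^3$. Since
$$\Delta k=(2+s)\,N^{-4-s}\big((3+s)\abs{\nabla N}^2-N\Delta N\big),$$
condition \eqref{curv} gives $\Delta k\ge c_0\abs z^{-4-s}$ with $c_0>0$. The Laplacian of the first term of $k_1$ is $\Delta k+O(\abs z^{-5-s})$ at infinity and $O(\abs z^{-3})$ on bounded sets. The Laplacian of $e^{-r}/r$ is $e^{-r}(r^{-1}+r^{-2}+r^{-3})$, where $r=\abs z$. Hence, for a sufficiently large $\beta$, the function $\Delta k_1$ is bounded below by a positive multiple of $(1+\abs z)^{-4-s}$. We fix such a $\beta$.

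Let $E$ be a minimizer of \eqref{iso} with centroid at the origin. Choose $R$ with $E\subset B_R$, and set
$$m=\abs E,\qquad\Lambda=P_k(E)/m,\qquad D=B_{R+2},\qquad R_0=2R+4.$$
There is a constant $c>0$, independent of $\eta$, such that
\begin{equation}\label{K1}
\frac d{dr}\big(r\,k_\eta(ru)\big)\le-c\qquad\text{for }0<r\le R_0,\ u\in S^1.
\end{equation}
In the case of Theorem \ref{smooth}, scaling shows that we may also assume
\begin{equation}\label{K2}
\Delta k_\eta>0\ \text{ on }\R^2\setminus\{0\},\qquad\Delta k_\eta\ge c\ \text{ on }B_{R_0}\setminus\{0\}.
\end{equation}

Set
$$\varepsilon=\int_{\R^2}\abs z\,\abs{k(z)-k_\eta(z)}\,dz=\eta^{1-s}\int_{\R^2}\abs z\,\abs{k(z)-k_1(z)}\,dz.$$
This is finite, since $k-k_1$ is $O(\abs z^{-2-s})$ at the origin and $O(\abs z^{-3-s})$ at infinity. From \eqref{cov} and $\abs{F\setminus(F+z)}\le\abs z\Per(F)$, we get
\begin{equation}\label{comp}
\abs{P_k(F)-P_{k_\eta}(F)}\le\varepsilon\Per(F)
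\end{equation}
for bounded $F$ of finite perimeter. By \eqref{iso} and the choice of $\Lambda$, every bounded $F$ satisfies
\begin{equation}\label{pen}
P_k(F)+\Lambda\,(m-\abs F)_+\ge P_k(E).
\end{equation}

Let $0<\sigma\le m/4$. We choose a potential
\begin{equation}\label{g}
g(x)=1-2\,(\varrho*\one_E)(x)+\tau\abs x^2,
\end{equation}
where $\varrho$ is a centered isotropic Gaussian density and $\tau>0$, such that $\abs g\le2$ on $D$ and $\int_D\abs{g-1+2\cdot\one_E}\le\sigma$. Then
\begin{equation}\label{select}
\int_Fg-\int_Eg\ge\abs{F\triangle E}-\sigma\qquad\text{for }F\subset D.
\end{equation}
Next, we set $c_1=cm/(6R_0^2)$ and fix $\delta\in(0,1]$ such that the operator norm of the Hessian of $g$ satisfies
\begin{equation}\label{delta}
\delta\,\norm{\nabla^2g}\le\min\{c_1,\,cm/8\}\qquad\text{on }D.
\end{equation}
The regularized functional, defined on Borel sets $F\subset D$, is
$$\cF(F)=\varepsilon\Per(F)+\cG(F),\qquad\cG(F)=P_{k_\eta}(F)+\Lambda\,(m-\abs F)_++\delta\int_Fg.$$
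Since $\cG$ is Lipschitz with respect to $\abs{F\triangle G}$, the functional $\cF$ has a minimizer.

\begin{lemma}\label{approx}
If $\sigma$ is sufficiently small and then $\eta$ is chosen sufficiently small, every minimizer $F$ of $\cF$ has the regularity stated in Proposition \ref{reg} and satisfies
$$\abs{F\triangle E}\le2\sigma,\qquad F\subset B_{R+1}.$$
\end{lemma}

\begin{proof}
Intersecting with the convex set $D$ does not increase the perimeter. Comparing $F$ with $G\cap D$ therefore shows that Proposition \ref{reg} applies.

Let $f$ be a mollification of $\one_E$ supported in $D$. By Fubini's Theorem and convexity,
$$\int_0^1P_k(\{f>t\})\,dt=\frac12\int\!\!\int\abs{f(x)-f(y)}\,k(x-y)\,dx\,dy\le P_k(E).$$
So for $0<\theta<1/2$, there is $t\in(\theta,1-\theta)$ such that $E'=\{f>t\}$ has finite perimeter and $P_k(E')\le P_k(E)/(1-2\theta)$. Also, $\abs{E'\triangle E}\le\norm{f-\one_E}_1/\theta$. Choosing first $\theta$, then $f$ and then $\eta$, we obtain from \eqref{comp} that
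$$\cF(E')\le P_k(E)+\delta\int_Eg+\delta\sigma$$
for all small $\eta$. On the other hand, \eqref{comp} and \eqref{pen} give $\cF(F)\ge P_k(E)+\delta\int_Fg$. Hence $\abs{F\triangle E}\le2\sigma$ by \eqref{select}.

Fix $r\in(0,1)$ with $\int_{\{r<\abs z<1\}}k>\Lambda+4$, and assume that $4\sigma\sup_{\abs z>r}k\le1$. Let $k_\eta^0\le k$ be the first term of $k_\eta$. For small $\eta$, we have $\int_{\{r<\abs z<1\}}k^0_\eta>\Lambda+3$. Let $H=\{x\cdot u\le R+1\}$ with $u\in S^1$. For $y\notin H$, the disc $y+B_1$ misses $E$, so it contains at most area $2\sigma$ of $F$. Therefore
$$2\int_{\{z\cdot u<0,\ y+z\notin F\}}k_\eta(z)\,dz\ge\int_{\{r<\abs z<1\}}k_\eta^0-4\sigma\sup_{\abs z>r}k>\Lambda+2.$$
Suppose that $\abs{F\setminus H}>0$. By \eqref{cut}, replacing $F$ by $F\cap H$ lowers $P_{k_\eta}$ by more than $(\Lambda+2)\abs{F\setminus H}$. It raises the other terms of $\cF$ by at most $(\Lambda+2)\abs{F\setminus H}$. This contradicts minimality. Hence $F\subset H$ for every $u$.
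\end{proof}

By the Blaschke Selection Theorem, an $L^1$ limit of convex subsets of $D$ is convex. Since $\sigma$ can be taken arbitrarily small, Theorems \ref{smooth} and \ref{polygon} follow once we show that the sets $F$ in Lemma \ref{approx} are convex. From now on, all parameters and $F$ are fixed. Note that $\abs F\ge m/2$.

\section{Sliding Pockets}\label{sliding}

In this section we assume that $F$ is connected. Let $C$ be the convex hull of $\overline F$, and set
$$\Gamma=\overline F\cap\partial C,\qquad\Omega=\inte C\setminus\overline F,\qquad d(x)=\dist(x,\Gamma).$$
The components $\Omega_i$ of $\Omega$ are called \emph{pockets}. There may be infinitely many. Since $\Gamma$ contains the extreme points of $C$, the components of $\partial C\setminus\Gamma$ are open segments, which we call \emph{lids}. Each lid borders on exactly one pocket.

A pocket has at most one lid. Otherwise, a simple arc through the pocket would join two lids and separate, within $C$, the two endpoints of one of them. These endpoints belong to the connected set $\overline F$, which the arc does not meet.

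Let $e_i$ be a unit vector parallel to the lid of $\Omega_i$, and let $l_i$ be the length of that lid. If $\Omega_i$ has no lid, then $e_i$ is an arbitrary unit vector and $l_i=0$.

\begin{lemma}\label{geom}
There is $L\ge1$ such that the following statements hold.
\begin{enumerate}
\item[(a)] If $x$ and $y$ lie in different pockets, then $d(x)\le L\abs{x-y}$.
\item[(b)] If $x\in\Omega_i$ and $d(x)>L\abs t$, then $x+te_i\in C$.
\item[(c)] $\abs{\{x\in\Omega:d(x)\le r\}}=o(r^2)$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $\abs{x-y}$ is small. The segment $[x,y]$ lies in $\inte C$ and so contains a point $w\in\partial F$. In a square of fixed size centered at $w$, the set $\overline F$ is the subgraph of a $1$-Lipschitz function. Let $x'$ and $y'$ be the points of the graph vertically below $x$ and $y$. Suppose that the closed arc of the graph between $x'$ and $y'$ misses $\Gamma$. Then it lies in $\inte C$. Lifting it slightly and adding two vertical segments, we obtain a path from $x$ to $y$ in $\Omega$, which is impossible. So the arc meets $\Gamma$, and $d(x)\le3\abs{x-y}$.

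(b) Otherwise, the segment $[x,x+te_i]$ has a first point $b$ on $\partial C$. We have $b\notin\Gamma$, since $d(x)>\abs t$. The point $b$ is not on the lid of $\Omega_i$, to which the segment is parallel. So $b$ is on the lid of another pocket, and the segment meets that pocket. This contradicts (a).

(c) Let $x\in\Omega$ and $p\in\Gamma$ with $\abs{x-p}\le r$. The tangent line of $\partial F$ at $p$ supports $C$. So $x$ lies between this line and the $C^{1,1}$ curve $\partial F$, and $\dist(x,\partial F)\le Mr^2$ for a constant $M$. Thus $x=w+t\,\nu_F(w)$, where $w\in\partial F$, $0<t\le Mr^2$ and $\nu_F$ is the outer normal. Here $w\notin\Gamma$, since $x\in C$, and $d(w)\le2r$ for small $r$. As $\nu_F$ is Lipschitz, the area in question is at most
$$2Mr^2\,H^1(\{w\in\partial F:0<d(w)\le2r\})$$
for small $r$. The last factor tends to zero.
\end{proof}

A \emph{slide of size $t$} is a family $a=(a_i)$ of vectors with $a_i\in\R e_i$ and $\abs{a_i}\le t$. For such a slide, set
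$$\Omega_i^t=\{x\in\Omega_i:d(x)>4Lt\},\qquad I(a)=\sum_{i\ne j}\int_{\Omega_i^t}\int_{\Omega_j^t}k_\eta(x-y+a_i-a_j)\,dy\,dx.$$
By Lemma \ref{geom}(a),
\begin{equation}\label{apart}
\abs{x-y}>4t\qquad\text{for }x\in\Omega_i^t,\ y\in\Omega_j^t,\ i\ne j.
\end{equation}

\begin{lemma}\label{slide}
As $t\to0$,
$$c_1\sum_i\abs{a_i}^2\,\abs{\Omega_i^t}+\frac{I(a)+I(-a)}2-I(0)\le o(t^2)$$
uniformly over all slides $a$ of size $t$.
\end{lemma}

\begin{proof}
Let $F_a=C\setminus\bigcup_i(\Omega_i+a_i)$. We first show that
\begin{equation}\label{per}
\Per(F_a)\le\Per(F).
\end{equation}
The curve $\partial F$ consists of $\Gamma$ and the parts of the boundaries of the pockets that lie in $\inte C$. The curve $\partial C$ consists of $\Gamma$ and the lids. Since $\Omega$ has density zero at the points of $\Gamma$, it follows that
$$\Per(F)=\Per(C)+\sum_i\big(\Per(\Omega_i)-2l_i\big).$$
By induction and the lower semicontinuity of the perimeter, \eqref{per} reduces to the inequality
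$$\Per\big(G\setminus(\Omega_i+a_i)\big)\le\Per(G)+\Per(\Omega_i)-2l_i$$
for sets $G\subset C$ of finite perimeter. This is clear if $l_i=0$. Otherwise, let $Q$ be a large half-disc whose diameter lies on the line through the lid and which contains $C$ and $\Omega_i+a_i$. Set $T=Q\setminus(\Omega_i+a_i)$. Then $\Per(T)=\Per(Q)+\Per(\Omega_i)-2l_i$. Moreover, $\Per(G\cup T)\ge\Per(Q)$, because a halfplane minimizes the perimeter with respect to compact perturbations. The inequality now follows from
$$\Per(G\cap T)+\Per(G\cup T)\le\Per(G)+\Per(T).$$

Since $F$ minimizes $\cF$ and $F_a\subset D$, we obtain from \eqref{per} that $\cG(F_a)\ge\cG(F)$. Let $F_a^t=C\setminus\bigcup_i(\Omega_i^t+a_i)$. By Lemma \ref{geom}(c), the sets $F_a^t$ and $F_a$ differ by area $o(t^2)$, and so do $F_0^t$ and $F$. As $\cG$ is Lipschitz,
\begin{equation}\label{min}
\cG(F_a^t)\ge\cG(F_0^t)-o(t^2).
\end{equation}

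By \eqref{apart} and Lemma \ref{geom}(b), the sets $\Omega_i^t+a_i$ are disjoint subsets of $C$. In particular, $\abs{F_a^t}=\abs{F_0^t}$. Let $V=2U+\delta g$, where $U$ is given by \eqref{U} with $h=k_\eta$. By \eqref{expand}, inequality \eqref{min} reads
$$\sum_i\int_{\Omega_i^t}\big(V(y+a_i)-V(y)\big)\,dy+I(a)-I(0)\le o(t^2).$$
By Lemma \ref{pot}, \eqref{K1}, \eqref{delta} and $\abs C\ge m/2$, the function $V(y)-c_1\abs y^2$ is convex on $C$. Averaging the last inequality for $a$ and $-a$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{smooth}}

First, we show that $F$ is connected. Otherwise, $F$ is the union of two non-empty open sets $F_1$ and $F_2$ with disjoint closures, where $\abs{F_2}\ge m/4$. Since $F\subset B_{R+1}$, the set $(F_1+v)\cup F_2$ is admissible for small $v\in\R^2$. Up to an additive constant, the value of $\cF$ on this set is
$$-2\int_{F_1}\int_{F_2}k_\eta(x+v-y)\,dy\,dx+\delta\int_{F_1}g(x+v)\,dx.$$
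By \eqref{K2} and \eqref{delta}, the Laplacian of this function of $v$ at $v=0$ is at most
$$-2c\,\abs{F_1}\abs{F_2}+\frac{cm}4\,\abs{F_1}<0.$$
This is impossible at a minimum. So Section \ref{sliding} applies.

Let $v$ be uniformly distributed on the circle of radius $t$ about the origin, and define the random slide
$$a_i=(v\cdot e_i)\,e_i.$$
The mean of $\abs{a_i}^2$ is $t^2/2$. The matrix $e_i\otimes e_i-e_j\otimes e_j$ is symmetric and has trace zero. Hence it is a multiple of a reflection, and the factor is at most one in absolute value. Therefore $a_i-a_j$ is uniformly distributed on a circle about the origin of radius at most $t$, for all $i$ and $j$ simultaneously.

By \eqref{apart} and \eqref{K2}, the mean value inequality for subharmonic functions shows that the mean of $k_\eta(x-y+a_i-a_j)$ is at least $k_\eta(x-y)$ for $x\in\Omega_i^t$ and $y\in\Omega_j^t$ with $i\ne j$. So the means of $I(a)$ and $I(-a)$ are at least $I(0)$. Taking the mean in Lemma \ref{slide} gives
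$$\frac{c_1t^2}2\sum_i\abs{\Omega_i^t}\le o(t^2).$$
The sum tends to $\abs\Omega$ as $t\to0$. Hence the open set $\Omega$ is empty, and $F$ is convex. By the remark after Lemma \ref{approx}, the theorem follows.\qed

\section{Proof of Theorem \ref{polygon}}

For a vertex $w$ of $K$, let $r_w$ be the reflection in the line $w^\bot$ and $\pi_w$ the orthogonal projection onto $w^\bot$. By the hypothesis on $K$, the line $w^\bot$ passes through vertices of $K$, and $r_wK=K$. So on every line parallel to $w$, the norm $N$ is symmetric about $w^\bot$ and strictly increasing in the distance from $w^\bot$. The lines $\R w$ divide the plane into sectors, and the group $\mathcal R$ generated by the reflections $r_w$ acts simply transitively on these sectors. On each closed sector, $N$ is linear. Since $\beta=0$, the kernel $k_\eta$ is a convex function of $N$, and so it is convex on each closed sector with the origin removed.

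We begin with a symmetrization argument as in \cite{Kreuml}. For $y\in w^\bot$, let $E_y$ be the set of $\xi\in\R$ with $y+\xi u\in E$, where $u=w/\abs w$. By Fubini's Theorem, $P_k(E)$ is the integral over $y,y'\in w^\bot$ of
$$\abs{E_y}\int_\R k(y-y'+\xi u)\,d\xi-\int_{E_y}\int_{E_{y'}}k\big(y-y'+(\xi-\xi')u\big)\,d\xi'\,d\xi.$$
Since $E$ is a minimizer, Proposition \ref{riesz} shows that almost all sections $E_y$ of positive measure are intervals with a common center. The centroid of $E$ is the origin, so $E$ coincides with its Steiner symmetral with respect to $w^\bot$.

It follows from \eqref{g} that, on every line parallel to $w$, the potential $g$ is symmetric about $w^\bot$ and strictly increasing in the distance from $w^\bot$. Steiner symmetrization of $F$ with respect to $w^\bot$ preserves the area and the inclusion in $D$. It does not increase $\Per$ or $P_{k_\eta}$, and it strictly decreases $\int_Fg$ unless it leaves $F$ unchanged. Hence $F$ coincides with its Steiner symmetral for every vertex $w$. Since $F$ is the interior of its closure, both $F$ and $\overline F$ contain with each point $x$ the segment $[x,r_wx]$. Using two orthogonal vertices, we can join every point of $F$ to the origin within $F$. So $F$ is connected, and Section \ref{sliding} applies.

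Every line parallel to $w$ that meets $\inte C$ meets the connected set $F$. Hence its intersection with $\Omega$ is either empty or a pair of intervals which miss $w^\bot$ and are interchanged by $r_w$. This has two consequences. Each pocket lies in an open sector, and
\begin{equation}\label{shadow}
\pi_w\Omega_i\cap\pi_w\Omega_j=\emptyset\qquad\text{unless }\Omega_j=\Omega_i\text{ or }\Omega_j=r_w\Omega_i.
\end{equation}
Also, every pocket extends along such a line to $\partial C$ and so has a lid.

Suppose that there is a pocket $\Omega_1$. We define a slide $a$ of size $t$ by moving $\gamma\Omega_1$ by $t\,\gamma e_1$ for each $\gamma\in\mathcal R$, and leaving all other pockets fixed. This is well defined, since the pockets $\gamma\Omega_1$ are distinct. We claim that
\begin{equation}\label{claim}
I(a)+I(-a)-2I(0)\ge-o(t^2).
\end{equation}

Let $x\in\Omega_i^t$ and $y\in\Omega_j^t$ with $i\ne j$. Set $z=x-y$ and $b=a_i-a_j$, and consider
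$$\Theta(x,y)=k_\eta(z+b)+k_\eta(z-b)-2k_\eta(z).$$
We have $\abs b\le2t<\abs z/2$ by \eqref{apart}, and $\abs{\nabla k_\eta}=O(\abs z^{-2})$ on bounded sets. Hence $\Theta\ge-Mt\abs z^{-2}$, where $M$ denotes constants independent of $t$. If the segment $[z-b,z+b]$ lies in a closed sector, then $\Theta\ge0$.

So suppose that $\Theta(x,y)<0$. Then the segment crosses a line $\R w$ transversally, and $\abs{\pi_wz}\le2t$. At least one of the two pockets is moved, and by symmetry we may assume that $\Omega_i$ is. We have $\Omega_j\ne r_w\Omega_i$, since otherwise $b=a_i-r_wa_i$ would be parallel to $w$. By \eqref{shadow}, the point $\pi_wy$ is outside the open interval $\pi_w\Omega_i$. Hence $x$ belongs to the set $S_{i,w}^t$ of those points of $\Omega_i$ whose projection is within distance $2t$ of an endpoint of this interval.

For fixed $x$ and $w$, the point $y$ lies in a strip of width $4t$ centered at $x$. It also satisfies $\abs{x-y}\ge\max\{4t,\,d(x)/L\}$ by Lemma \ref{geom}(a). The integral of $\abs{x-y}^{-2}$ over all such $y$ is at most $Mt/d(x)$. Consequently,
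$$I(a)+I(-a)-2I(0)\ge-Mt^2\sum_{i,w}\int_{S_{i,w}^t}\frac{dx}{d(x)},$$
where the finite sum runs over the moved pockets and the vertices of $K$. By Lemma \ref{geom}(c), the function $1/d$ is integrable on $\Omega$. The sets $S_{i,w}^t$ decrease to the empty set as $t\to0$. This proves \eqref{claim}.

Lemma \ref{slide} and \eqref{claim} give $c_1t^2\abs{\Omega_1^t}\le o(t^2)$, which contradicts $\abs{\Omega_1}>0$. Hence $F$ is convex. By the remark after Lemma \ref{approx}, the theorem follows.\qed

\section{Proof of Theorem \ref{cmc}}\label{last}

If a convex body $W$ of volume one has width $b$ in direction $u$, then \eqref{cov} gives $P_k(W)\ge\int_{\{\abs{z\cdot u}>b\}}k$. The right side tends to infinity as $b\to0$, uniformly in $u$. So along a minimizing sequence of volume one, the minimal widths are bounded below, and hence the diameters are bounded. The Blaschke Selection Theorem and Fatou's Lemma give a minimizing convex body.

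Let $W$ be any minimizing convex body, with the origin in its interior, and set $\lambda=\frac{n-s}nP_k(W)/\abs W$. For $x\in\partial W$ and an outer unit normal $\nu$ at $x$, define
\begin{equation}\label{H}
H(x,\nu)=2\int_{\{z\cdot\nu<0,\ x+z\notin W\}}k(z)\,dz=\frac2s\int_{\{u\in\sn:\,u\cdot\nu<0\}}k(u)\,\rho_W(x,u)^{-s}\,du.
\end{equation}
If this is finite, then $\nu$ is the only outer unit normal at $x$, since otherwise $\rho_W(x,u)=0$ on a set of directions of positive measure in the domain of integration. Since $k$ is even, $H(x,\nu)$ is the principal value $H_W(x)$.

Let $x$ be an exposed point of $W$, exposed by the normal $\nu$. The caps $A_t=\{y\in W:(x-y)\cdot\nu<t\}$ shrink to $x$ as $t\to0$. Since $W\setminus A_t$ is convex, minimality gives
$$P_k(W)-P_k(W\setminus A_t)\le(\lambda+o(1))\,\abs{A_t}.$$
By \eqref{cut} and Fatou's Lemma, $H(x,\nu)\le\lambda$. Every extreme point is a limit of exposed points by Straszewicz's Theorem (cf.\ \cite{Schneider}). So, by Fatou's Lemma again, the same bound holds at every extreme point, with its unique normal. By \eqref{H}, the function $H(\cdot,\nu)$ is convex on the face of $W$ with normal $\nu$. Hence $H\le\lambda$ on all of $\partial W$. In particular, $\partial W$ is of class $C^1$.

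We now use the identity
\begin{equation}\label{virial}
\int_{\partial W}H_W(x)\,x\cdot\nu(x)\,dx=(n-s)\,P_k(W)
\end{equation}
from \cite{Cai}, whose short proof we recall. Let $X_u$ be the length of the chord of $W$ parallel to $u$ through a given point. Then
$$H_W=\frac1s\int_\sn k(u)\,X_u^{-s}\,du,\qquad P_k(W)=\frac1{s(1-s)}\int_\sn k(u)\int_{W|u^\bot}X_u^{1-s}\,dy\,du.$$
For a.e.\ $u$, we have $\nu\cdot u\ne0$ a.e.\ on $\partial W$, and so $X_u$ vanishes a.e.\ on the boundary of the projection $W|u^\bot$. Writing $\partial W$ as two graphs over $W|u^\bot$ and integrating by parts, we get
$$\int_{\partial W}X_u^{-s}\,x\cdot\nu\,dx=\int_{W|u^\bot}(X_u-y\cdot\nabla X_u)\,X_u^{-s}\,dy=\frac{n-s}{1-s}\int_{W|u^\bot}X_u^{1-s}\,dy.$$
This gives \eqref{virial}. Its right side equals $n\lambda\abs W=\lambda\int_{\partial W}x\cdot\nu\,dx$. Since $H_W\le\lambda$ and $x\cdot\nu>0$, we conclude that $H_W=\lambda$ a.e.

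Finally, let $n=2$, and suppose that $[p,q]$ is a maximal segment in $\partial W$ with $p\ne q$. The convex function $H_W$ equals $\lambda$ at all interior points of this segment. Let $x_0\ne x_1$ be two such points. Since $r\mapsto r^{-s}$ is decreasing and strictly convex, \eqref{H} forces $\rho_W(x_0,u)=\rho_W(x_1,u)$ for a.e.\ inward direction $u$. Letting $u$ tend to the direction of $q-p$ gives $\abs{q-x_0}=\abs{q-x_1}$, a contradiction. So $W$ is strictly convex.\qed

\end{document}
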